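\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\g}{\mathbf{g}}

\begin{document}
\allowdisplaybreaks

\title{Universally Optimal Online Power Control for Energy Harvesting Nodes with Unknown Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online power control for an energy harvesting transmitter that has a finite battery and knows nothing about the statistics of its energy arrivals or its channel. We construct a single policy that achieves the optimal online throughput exactly, for every stationary ergodic process of arrivals and fading gains. We then bound the total number of nats that is lost over $n$ slots by not knowing the statistics. For i.i.d. arrivals with an arbitrary distribution, the minimax loss is at least of order $\log n$ and at most of order $\log n\log\log n$. For finite-state Markov arrivals and fading it is at most $n^{1/3}$ up to a logarithmic factor, with no mixing assumption, and no smaller exponent holds for all state spaces. The Markov bound follows from a general inequality: a policy designed for the wrong law loses throughput at most in proportion to the $2/3$ power of the relative entropy rate between the two laws. This exponent is also best possible.
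\end{abstract}

\section{Introduction}

A wireless node that harvests energy from its surroundings can operate for years without maintenance. In exchange, it must decide in every time slot how much of its stored energy to spend, without knowing when more will arrive. Spending quickly risks an empty battery, and spending slowly risks an overflow. The right balance depends on the statistics of the energy source, which are rarely available when the node is designed.

The power control problem has a large literature. When the arrivals are known in advance, the optimal schedule is explicit~\cite{YangUlukus,TutuncuogluYener,Ozel}. When they are revealed causally and their law is known, it can be computed by dynamic programming. Shaviv and \"Ozg\"ur~\cite{SO} identified the need for an exact statistical model as a basic weakness of that approach, and asked how well a node can do with minimal knowledge. For i.i.d. arrivals and a static channel, they showed that the mean alone suffices to come within $0.72$ bits, and within a factor of two, of the optimal throughput. Their result has been extended to other utilities~\cite{Arafa} and to block i.i.d. arrivals~\cite{SOblock}, and the policies with the best worst-case throughput for a given mean have been found~\cite{YangChen,Garmaroudi}. These policies still require prior knowledge and independence, and in general their gap to optimality does not shrink with time.

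A second line of work learns the policy from the observations. Q-learning converges for finite Markov models~\cite{Blasco}. Other reinforcement learning schemes, including the recent clipped affine policies for fading channels, are evaluated by simulation; see~\cite{Wu} and the references therein. Regret bounds are known for finitely many power levels with unknown mean rates~\cite{Sakulkar}. The scheme of~\cite{YuNeely} is $O(\epsilon)$-optimal without statistical knowledge, but uses a battery of size of order $1/\epsilon$. For a leaky store with adversarial convex costs, Asgari and Neely~\cite{AN1,AN2} obtain regret $O(\sqrt n)$ relative to policies that are linear in past arrivals. The optimal policy for a finite battery is in general not linear.

The goal of this paper is to determine the cost of having no statistical knowledge at all. We keep the battery fixed, and we compare with the best online policy of a node that knows the true law.

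Our main result is that the long-term cost is zero. One policy attains the optimal online throughput for every stationary ergodic process of energy arrivals and fading gains. Relative to~\cite{SO}, this removes the gap, the knowledge of the mean, the independence assumption and the static channel. We then study the \emph{regret} $\R_n$, the total number of nats lost in the first $n$ slots, and obtain
\[
\R_n=\begin{cases}
O(\log n\,\log\log n)&\text{uniformly over all i.i.d. arrival laws},\\
O\big(n^{1/3}(K^2\log n)^{2/3}\big)&\text{uniformly over all $K$-state Markov chains}.
\end{cases}
\]
The first bound is optimal up to the factor $\log\log n$. For the second we prove a lower bound $n^{1/3-O(1/K)}$. Memory in the energy source therefore raises the cost of learning from logarithmic to polynomial. To our knowledge, none of these statements was known. The Markov bound comes from an inequality that holds for arbitrary processes, and which turns any universal source code into a universal power control policy.

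Several ideas are borrowed from portfolio theory and online learning. Universal optimality over ergodic processes was established for portfolios by Algoet~\cite{Algoet}. Obtaining it by exponential weighting of a countable family of rules follows~\cite{GLU,CBL}. Our relative entropy inequality is an analog of the bounds in~\cite{BarronCover,PKW}, where the loss is linear in the relative entropy. The exponent $1/3$ appears in the tradeoff between regret and movement for exp-concave losses~\cite{Simchowitz}, and a loss quadratic in the model error is known for linear-quadratic control~\cite{Mania}. The difficulty specific to our problem is that a battery is a constrained system which can remember a wrong decision for an arbitrarily long time.

\section{System Model}

We first fix notation. We write $X_m^n=(X_m,\ldots,X_n)$, $X^n=X_1^n$ and $x^+=\max\{x,0\}$. The integral of $\varphi$ under a law $Q$ is $Q\varphi$, and $D(P\|Q)$ is the relative entropy in nats.

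We use the model of~\cite{SO}, with fading allowed. Energy is measured in units of the battery capacity. An arrival that exceeds the capacity is clipped, so the energy harvested in slot $t$ is $E_t\in[0,1]$. Spending energy $g$ in slot $t$ yields the rate
\[
u_t(g)=\ln(1+\gamma_tg)
\]
in nats per complex channel use, where $\gamma_t\ge0$ is the SNR obtained by spending a full battery. (For a real channel, halve all rates.) The channel is \emph{static} if $\gamma_t=\gamma>0$ for all $t$, and we then write $u$ for $u_t$.

At the start of slot $t$ the node observes a vector $\xi_t$ of fixed dimension, consisting of $E_t$, $\gamma_t$ and any side information. An \emph{online policy} $\g$ is a sequence of measurable maps $g_t(\xi^t)$. The battery level $b_t$ and the \emph{reserve} $r_t$ must satisfy
\begin{equation}\label{eq:battery}
b_t=\min\{r_{t-1}+E_t,1\},\qquad 0\le g_t\le b_t,\qquad r_t=b_t-g_t,
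\end{equation}
with $r_0=0$ unless stated otherwise. By concavity, randomization does not help.

When the observations have law $P$, we define
\[
\T_n(\g,P)=\frac1n\E\sum_{t=1}^nu_t(g_t),\qquad
V_n(P)=\sup_{\g}\,n\T_n(\g,P),\qquad
\Theta(P)=\sup_{\g}\liminf_{n\to\infty}\T_n(\g,P).
\]
Thus $\Theta(P)$ is the optimal throughput of a node that knows $P$. The regret of $\g$ is
\[
\R_n(\g,P)=V_n(P)-n\T_n(\g,P).
\]
For a static channel, $c$ and $C$ denote positive constants that depend only on $\gamma$ and may change from line to line.

\section{Preliminary Discussion}\label{sec:prelim}

We recall the solution for known statistics. For i.i.d. arrivals and a static channel, it is given by the Bellman equation.

\begin{proposition}[Bellman Equation]\label{prop:bellman}
For every law $Q$ on $[0,1]$ there are a number $\Theta_Q$ and a concave, non-decreasing, $\gamma$-Lipschitz function $h$ on $[0,\infty)$, constant on $[1,\infty)$, such that
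\begin{equation}\label{eq:bellman}
\Theta_Q+h(b)=\max_{0\le r\le b}\{u(b-r)+W(r)\},\qquad W(r)=\int h(r+x)\,Q(dx),
\end{equation}
for all $b\in[0,1]$.
\end{proposition}

This is the standard vanishing discount argument. The discounted Bellman operator preserves the listed properties, so the discounted value functions have them. After subtracting their values at $0$, the Arzel\`a--Ascoli theorem gives a limit that satisfies~\eqref{eq:bellman}. The solutions with $h(0)=0$ lie in a compact set and have a closed graph in $Q$, so we may fix one that depends measurably on $Q$. The maximizer $r(b)$ is unique and continuous in $b$. We call $g(b)=b-r(b)$ the \emph{stationary policy for $Q$}. Its throughput under $Q$ is $\Theta_Q$, which is optimal.

For general processes, suppose $\gamma_t\le\Lambda$. A \emph{model} $Q$ is a sequence of conditional laws $Q(d\xi_t|\xi^{t-1})$, defined for all histories. Given a horizon $n$, put $W_n=0$ and
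\begin{equation}\label{eq:dp}
h_t(y)=\max_{\substack{g,r\ge0\\ g+r\le\min\{y,1\}}}\{u_t(g)+W_t(r)\},\qquad
W_{t-1}(r)=\int h_t(r+E_t)\,Q(d\xi_t|\xi^{t-1}).
\end{equation}
Here $h_t$ and $W_t$ also depend on $\xi^t$. By induction they are concave, non-decreasing and $\Lambda$-Lipschitz. The policy $\g^Q$ uses the maximizer with the largest $g$, and is optimal under $Q$.

A bound on the loss that is linear in the model error can only give regret of order $\sqrt n$. Since $u_t$ is strictly concave, one hopes for a quadratic bound. However, a node can move its battery level by a constant amount over $\tau$ slots at a total cost of only $O(1/\tau)$. Strict concavity therefore gives little control over the battery level. We will see that the quadratic bound nevertheless holds for all i.i.d. laws, and that it fails for processes with memory. We begin with the i.i.d. case.

\section{I.i.d. Energy Arrivals}\label{sec:iid}

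In this section the channel is static and $\xi_t$ contains no side information. For laws $P,Q$ on $[0,1]$, let
\[
\eta(P,Q)=\sup_I\big|\sqrt{P(I)}-\sqrt{Q(I)}\big|,
\]
where $I$ ranges over the subintervals of $[0,1]$ that contain $0$ or $1$. This distance is weaker than the Hellinger distance; in particular $\eta(P,Q)^2\le D(P\|Q)$.

\begin{proposition}\label{prop:quadratic}
Let the arrivals be i.i.d. with law $P$, and let $Q$ be any law on $[0,1]$. Let $\g$ be the stationary policy for $Q$ and $\g'$ any online policy, with arbitrary initial reserves. Then
\[
\E\sum_{t=1}^n\big[u(g'_t)-u(g_t)\big]\le C\big(1+n\,\eta(P,Q)^2\big).
\]
\end{proposition}
See Section~\ref{sub:quadratic} for the proof. The constant does not depend on $P$ or $Q$. In particular, the bound covers nearly deterministic arrivals, for which the battery level mixes arbitrarily slowly.

The reason for using $\eta$ is that every law can be learned quickly in this distance.

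\begin{proposition}\label{prop:sample}
Let $\hat P_t$ be the empirical law of $t$ independent samples from $P$. Then $\E\,\eta(P,\hat P_t)^2\le C\ln\ln(t+15)/t$. If $P$ is supported on $k$ points, then $\E\,\eta(P,\hat P_t)^2\le k/t$.
\end{proposition}
Bounds of this type are standard for weighted empirical processes. A proof is included in Appendix~\ref{app:sample}.

\paragraph*{The Empirical Policy}
Spend everything in slot $1$. For $j=0,1,\ldots$, use the stationary policy for $\hat P_{2^j}$ in the slots $2^j<t\le2^{j+1}$.

\begin{theorem}\label{thm:iid}
For every i.i.d. arrival law $P$ and every $n\ge16$, the Empirical Policy satisfies
\[
\R_n(\g,P)\le C\ln n\,\ln\ln n .
\]
If $P$ is supported on $k$ points, then $\R_n(\g,P)\le Ck\ln n$. Conversely, for every $n$ and every policy $\g$ there is a Bernoulli law $P$ with $\R_n(\g,P)\ge c\ln n-C$.
\end{theorem}

For the upper bounds, condition on $E^{2^j}$ and apply Proposition~\ref{prop:quadratic} to the $j$th group of slots. This group contributes at most $C(1+2^j\E\,\eta(P,\hat P_{2^j})^2)$. Now use Proposition~\ref{prop:sample} and sum over $j\le\log_2n$. The converse is proved in Appendix~\ref{app:iidlower}.

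In the setting of~\cite{SO}, the gap per slot is thus $O(\log n\log\log n/n)$ after $n$ slots. The node starts with no knowledge and solves~\eqref{eq:bellman} about $\log_2n$ times.

\section{Optimal Policy for General Energy Arrival Processes}\label{sec:general}

We now allow memory and fading. It is convenient to describe a policy by the reserve it would like to keep. Given causal \emph{targets} $\rho_t\in[0,1]$, the node \emph{tracks} them by choosing $r_t=\min\{\rho_t,b_t\}$. This always satisfies~\eqref{eq:battery}.

\paragraph*{The Mixture Policy}
Fix $\theta>0$ and online policies $\g^1,\ldots,\g^N$. The node simulates each of them on its own virtual battery, obtaining reserves $r^i_t$. It then tracks the targets
\[
\rho_t=\sum_{i=1}^Nw_{t,i}\,r^i_t,\qquad
w_{t,i}=\frac{\exp\big(\theta\sum_{s\le t}u_s(g^i_s)\big)}{\sum_{l}\exp\big(\theta\sum_{s\le t}u_s(g^l_s)\big)} .
\]

\begin{proposition}\label{prop:mixture}
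Let $\gamma_t\le\Lambda$ and $\theta\le\min\{1/2,1/\Lambda\}$, and let the virtual batteries start empty. For every sequence of observations, every initial reserve, every $n$ and every $i$, the Mixture Policy satisfies
\[
\sum_{t=1}^n\big[u_t(g^i_t)-u_t(g_t)\big]\le\frac{\ln N}{\theta}+n\theta^2\Lambda^2 .
\]
\end{proposition}
The proof is in Section~\ref{sub:mixture}. With $\theta$ of order $n^{-1/3}$, the loss is of order $n^{1/3}$ on every individual sequence.

\paragraph*{The Universal Policy}
A \emph{rule} is a function of the last $m$ observations, for some $m$, which takes rational values in $[0,1]$ on finitely many disjoint boxes with rational corners, is constant on each box, and vanishes elsewhere. (For $t<m$ its value is $0$.) Enumerate all rules as $\phi_1,\phi_2,\ldots$. Epoch $j\ge1$ consists of the slots $2^{j-1}\le t<2^j$. In epoch $j$, restart the Mixture Policy with the $j$ policies that track $\phi_1,\ldots,\phi_j$. Use $\theta=2^{-1-j/3}$, and compute the weights with the clipped gains $\min\{\gamma_t,j\}$.

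\subsection{Main Result}

\begin{theorem}\label{thm:universal}
Let $\{\xi_t\}$ be any stationary ergodic process, with law $P$ and $\E\ln(1+\gamma_1)<\infty$. Then the Universal Policy satisfies
\[
\lim_{n\to\infty}\T_n(\g,P)=\Theta(P)\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac1n\sum_{t=1}^nu_t(g_t)\ge\Theta(P)\quad\text{a.s.}
\]
\end{theorem}
The proof is given in Section~\ref{sub:universal}. The arrivals and gains may be continuous, dependent on each other, and have unbounded memory.

The next theorem gives rates of convergence. It shows that a node can control its power well whenever it can compress its observations well.

\begin{theorem}\label{thm:mismatch}
Let $\gamma_t\le\Lambda$. Let $P$ be any law of $\xi^n$, let $Q$ be any model, and put $\epsilon=\Lambda D(P\|Q)/n$. Then
\[
\frac1n\R_n(\g^Q,P)\le3\max\{\epsilon^{2/3},\epsilon\}.
\]
\end{theorem}
See Section~\ref{sub:mismatch} for the proof. No stationarity or mixing is assumed. If $Q$ is a universal coding distribution with redundancy $L_n\le n/\Lambda$ for a class of sources, then $\g^Q$ has regret at most $3n^{1/3}(\Lambda L_n)^{2/3}$ on that class. The theorem also limits the value of forecasts.

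\begin{corollary}
Let $\xi_t=(\bar\xi_t,Y_t)$, where $\bar\xi_t=(E_t,\gamma_t)$, $\gamma_t\le\Lambda$, and $Y_t$ is side information. Observing $Y_t$ raises the optimal $n$-slot throughput by at most $3\max\{\epsilon^{2/3},\epsilon\}$, where
\[
\epsilon=\frac\Lambda n\sum_{t=1}^nI(Y^{t-1};\bar\xi_t\,|\,\bar\xi^{t-1}).
\]
\end{corollary}
\begin{proof}
Let $Q$ draw $\bar\xi_t$ from $P(\cdot|\bar\xi^{t-1})$ and then $Y_t$ from $P(\cdot|\bar\xi^t,Y^{t-1})$. By the chain rule, $D(P\|Q)$ is the sum above. The functions in~\eqref{eq:dp} do not depend on $Y^t$, so $\g^Q$ ignores the side information.
\end{proof}

Finally, suppose $\xi_t$ is a Markov chain on a known set of $K\ge2$ values, with unknown initial law and transition matrix.

\begin{theorem}\label{thm:markov}
(i) Let $\gamma_t\le\Lambda$ and $L=K^2(\log_2n+2)$. For each $n$ there is a policy such that every chain $P$ satisfies
\[
\R_n(\g,P)\le3n^{1/3}(\Lambda L)^{2/3}+7\Lambda L .
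\]
(ii) Fix a static channel and an integer $k\ge1$. For all large $n$ there are two chains $P_+,P_-$ on the same $3k+1$ states, with $D(P_+\|P_-)\le1$ over $n$ slots, such that every policy satisfies
\[
\R_n(\g,P_+)+\R_n(\g,P_-)\ge c_k\,n^{k/(3k+1)} .
\]
Here $c_k>0$ depends only on $k$ and $\gamma$.
\end{theorem}
Part (i) is proved in Section~\ref{sub:mismatch} and part (ii) in Appendix~\ref{app:markovlower}. Letting $k$ grow shows that the exponent $1/3$ in (i) cannot be lowered. Applying (ii) to $\g^{P_-}$, whose regret under $P_-$ is zero, shows that the exponent $2/3$ in Theorem~\ref{thm:mismatch} cannot be raised.

\section{Upper Bounding the Loss of the Proposed Policies}

We first treat arbitrary processes in Sections~\ref{sub:mismatch}--\ref{sub:universal}. Section~\ref{sub:quadratic} then gives the finer argument needed for i.i.d. arrivals.

\subsection{Designing for the Wrong Law: Proof of Theorems~\ref{thm:mismatch} and~\ref{thm:markov}(i)}\label{sub:mismatch}

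Let $\g=\g^Q$, and let primes denote any competing policy. Put
\[
d_t=r'_t-r_t,\qquad X_t=\frac{1+\gamma_tg'_t}{1+\gamma_tg_t},\qquad A_t=\sum_{s\le t}\ln X_s .
\]
We must bound $\E_PA_n$. The value of the competitor's extra reserve is measured by the one-sided derivatives
\[
z_t=\frac{d}{d\alpha}W_t(r_t+\alpha d_t)\Big|_{\alpha=0^+},\qquad
\zeta_t=\frac{d}{d\alpha}h_t(r_{t-1}+E_t+\alpha d_{t-1})\Big|_{\alpha=0^+}.
\]
They exist by concavity and lie in $[-\Lambda,\Lambda]$. Also $z_0=z_n=0$. By dominated convergence,
\begin{equation}\label{eq:mart}
\E_Q[\zeta_t\,|\,\xi^{t-1}]=z_{t-1}.
\end{equation}
Since $\min\{y,1\}$ is concave, the pair $(1-\alpha)(g_t,r_t)+\alpha(g'_t,r'_t)$ is feasible in~\eqref{eq:dp} at $y=r_{t-1}+E_t+\alpha d_{t-1}$. It is optimal when $\alpha=0$. Differentiating at $\alpha=0$ gives
\begin{equation}\label{eq:budget}
X_t-1+z_t\le\zeta_t .
\end{equation}

Fix $0<\theta\le1/(2\Lambda)$. Then
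\begin{align*}
X_t^\theta(1+\theta z_t)
&\overset{\text{(i)}}{\le}\Big(\frac{\theta X_t+1+\theta z_t}{1+\theta}\Big)^{1+\theta}
\overset{\text{(ii)}}{\le}\Big(1+\frac{\theta\zeta_t}{1+\theta}\Big)^{1+\theta}
\overset{\text{(iii)}}{\le}e^{2\theta^3\Lambda^2}(1+\theta\zeta_t),
\end{align*}
where (i) is the weighted AM--GM inequality and (ii) is by~\eqref{eq:budget}. For (iii), the function $\psi(x)=(1+\theta)\ln(1+\frac{x}{1+\theta})-\ln(1+x)$ has $\psi(0)=0$ and $\psi'(x)=\frac{\theta x}{(1+\theta+x)(1+x)}$. Hence $\psi(x)\le2\theta x^2$ for $|x|\le1/2$.

Together with~\eqref{eq:mart}, this shows that
\[
M_t=(1+\theta z_t)\exp(\theta A_t-2t\theta^3\Lambda^2)
\]
is a positive supermartingale under $Q$, with $M_0=1$. By the variational inequality for relative entropy, $\E_P\ln M_n\le D(P\|Q)+\ln\E_QM_n\le D(P\|Q)$. That is,
\begin{equation}\label{eq:theta}
\E_PA_n\le\frac{D(P\|Q)}{\theta}+2n\theta^2\Lambda^2 .
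\end{equation}
Choose $\theta\Lambda=\min\{(\epsilon/4)^{1/3},1/2\}$, or let $\theta\to0$ if $\epsilon=0$. This proves Theorem~\ref{thm:mismatch}.

The argument also allows the node to replace its model after observing $\xi_t$ and before choosing $g_t$. Let $Q$ now be the law that draws $\xi_t$ from the model used to choose $g_{t-1}$, and $\xi_1$ from the initial model. At a replacement, \eqref{eq:mart} holds for the old $\zeta_t$ and \eqref{eq:budget} for the new one. The two values of $1+\theta\zeta_t$ differ by a factor of at most $e^{4\theta\Lambda}$. Dividing $M_t$ by this factor at each replacement restores the supermartingale property. With at most $J$ replacements, \eqref{eq:theta} therefore holds with the extra term $4\Lambda J$.

For Theorem~\ref{thm:markov}(i) we use the doubling schedule of~\cite{Jaksch}. Start with the uniform initial law and uniform transition matrix. Whenever the number of observed transitions out of state $i$ reaches $2^j$, $j\ge0$, replace row $i$ by $\hat p_l=(n_l+1)/(2^j+K)$, where $n_l$ counts the transitions from $i$ to $l$. Then $J\le K(\log_2n+1)\le L$.

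The successive transitions out of $i$ can be generated in advance as i.i.d. samples from the true row $p$. A binomial variable $n_l$ satisfies $\E[p_l/(n_l+1)]\le1/(2^j+1)$, so
\[
\E D(p\|\hat p)\le\ln\E\sum_l\frac{p_l^2}{\hat p_l}\le\ln\frac{2^j+K}{2^j+1}\le\frac{K}{2^j}.
\]
Each estimate is used for at most $2^j$ transitions. The uniform law is used at most $K+1$ times. The chain rule gives $D(P\|Q)\le K^2(\log_2n+1)+(K+1)\ln K\le L$. Using~\eqref{eq:theta} with $\epsilon=\Lambda L/n$ and the extra term $4\Lambda L$ completes the proof.\qed

\subsection{Individual Sequences: Proof of Proposition~\ref{prop:mixture}}\label{sub:mixture}

Extend $u_t$ to negative arguments by $u_t(x)=\Lambda x$. The extension is concave, non-decreasing and $\Lambda$-Lipschitz. The following lemma says that tracking is no worse than borrowing the missing energy at price $\Lambda$.

\begin{lemma}\label{lem:track}
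Let $\gamma_t\le\Lambda$, $\rho_0=0$ and $x_t=\min\{\rho_{t-1}+E_t,1\}-\rho_t$. From any initial reserve, tracking the targets $\rho_t$ gives $\sum_{t\le n}u_t(g_t)\ge\sum_{t\le n}u_t(x_t)$.
\end{lemma}
\begin{proof}
Let $s_t=(\rho_t-r_t)^+$, so $s_0=0$. We have $g_t=(b_t-\rho_t)^+$, $s_t=(\rho_t-b_t)^+$ and $b_t-\rho_t\ge x_t-s_{t-1}$. Hence
\[
u_t(g_t)-\Lambda s_t=u_t(b_t-\rho_t)\ge u_t(x_t)-\Lambda s_{t-1}.
\]
Sum over $t$.
\end{proof}

Fix $t$, and define
\[
\bar g=\sum_iw_{t-1,i}g^i_t,\qquad Y_i=\frac{1+\gamma_tg^i_t}{1+\gamma_t\bar g},\qquad Z=\sum_iw_{t-1,i}Y_i^\theta .
\]
Since $\sum_iw_{t-1,i}Y_i=1$, Jensen's inequality gives $Z\le1$. Thus $w_{t,i}=w_{t-1,i}Y_i^\theta/Z\ge w_{t-1,i}Y_i^\theta$, and the total variation distance between $w_t$ and $w_{t-1}$ is at most
\[
v=\sum_iw_{t-1,i}(1-Y_i^\theta)^+ .
\]
By concavity, $\min\{\rho_{t-1}+E_t,1\}\ge\sum_iw_{t-1,i}(g^i_t+r^i_t)$. Therefore $x_t\ge\bar g-v$ and $u_t(x_t)\ge u_t(\bar g)-\Lambda v$.

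We claim that for all $Y>0$,
\begin{equation}\label{eq:scalar}
\Lambda(1-Y^\theta)^+\le\frac{1-Y^\theta}{\theta}+Y-1+\theta^2\Lambda^2 .
\end{equation}
For $Y\ge1$ this follows from $Y^\theta\le1+\theta(Y-1)$. For $Y<1$, put $y=1-\sqrt Y$. Since $\theta\le1/2$, we have $(1-Y^\theta)/\theta\ge2y$. The right side minus the left side is then at least $2(1-\theta\Lambda)y-y(2-y)+\theta^2\Lambda^2=(y-\theta\Lambda)^2$.

Averaging~\eqref{eq:scalar} gives $\Lambda v\le(1-Z)/\theta+\theta^2\Lambda^2\le-\theta^{-1}\ln Z+\theta^2\Lambda^2$. Consequently
\[
u_t(x_t)\ge\frac1\theta\ln\sum_iw_{t-1,i}e^{\theta u_t(g^i_t)}-\theta^2\Lambda^2 .
\]
Over $t\le n$, the logarithms telescope to $\ln\big(\frac1N\sum_i\exp(\theta\sum_tu_t(g^i_t))\big)$. Keep only term $i$ and apply Lemma~\ref{lem:track}.\qed

\subsection{Stationary Ergodic Processes: Proof of Theorem~\ref{thm:universal}}\label{sub:universal}

Fix $m\ge1$ and $\epsilon>0$. Clipping the gains at $\Lambda$ lowers the rate in slot $t$ by at most $(\ln(\gamma_t/\Lambda))^+$, whose mean tends to $0$ as $\Lambda\to\infty$. We can therefore choose $\Lambda$ and a policy whose expected total over $m$ slots, with clipped gains, is at least $V_m(P)-\epsilon$. Let $r_l(\xi^l)$, $0\le l\le m$, be its reserves, with $r_0=0$. Define
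\[
U_t(\rho,\rho')=u_t(\min\{\rho+E_t,1\}-\rho'),
\]
using the clipped gains and the extension from Section~\ref{sub:mixture}. This function is jointly concave, non-decreasing in $\rho$, and $\Lambda$-Lipschitz in each argument.

Consider the sliding-window target
\[
\rho_t=\frac1m\sum_{l=1}^mr_l(\xi_{t-l+1}^t).
\]
Since $r_0=0$, we have $\rho_{t-1}\ge\frac1m\sum_{l=1}^mr_{l-1}(\xi_{t-l+1}^{t-1})$. By concavity and stationarity, for $t>m$,
\[
\E\,U_t(\rho_{t-1},\rho_t)\ge\frac1m\sum_{l=1}^m\E\,U_l\big(r_{l-1}(\xi^{l-1}),r_l(\xi^l)\big)\ge\frac{V_m(P)}m-\epsilon .
\]
Under any Borel probability measure, the rules are $L^1$-dense among $[0,1]$-valued functions of $m$ observations. Hence some rule $\phi_i$, with value $\phi_{i,t}$ at time $t$, satisfies
\[
\E\,U_t(\phi_{i,t-1},\phi_{i,t})\ge V_m(P)/m-2\epsilon .
\]

Consider an epoch $j\ge\max\{i,\Lambda\}$. The parameter $\theta=2^{-1-j/3}$ satisfies $\theta\le\min\{1/2,1/j\}$. Apply Proposition~\ref{prop:mixture} with gains clipped at $j$. Then apply Lemma~\ref{lem:track} to the $i$th policy, with gains clipped at $\Lambda$; setting the target that precedes the epoch to $0$ costs at most $\Lambda$. On every initial segment of the epoch, we obtain
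\[
\sum_t\ln(1+\gamma_tg_t)\ge\sum_tU_t(\phi_{i,t-1},\phi_{i,t})-O(j^22^{j/3}).
\]
The error terms up to time $n$ add up to $O(n^{1/3}\log^2n)$. By the ergodic theorem, the limit inferior of the time-averaged rate is a.s. at least $V_m(P)/m-2\epsilon$. Since $m$ and $\epsilon$ are arbitrary, it is a.s. at least $\sup_mV_m(P)/m$.

By Fatou's lemma, $\liminf_n\T_n(\g,P)\ge\sup_mV_m(P)/m$. On the other hand, every policy has $\T_n\le V_n(P)/n$. So this supremum equals $\Theta(P)$, and both claims follow.\qed

\subsection{Quadratic Loss for I.i.d. Energy Arrivals: Proof of Proposition~\ref{prop:quadratic}}\label{sub:quadratic}

A competitor can profit from the error in $Q$ only by holding a different reserve at times when the marginal value of energy fluctuates. We will show that doing so has a cost which is quadratic in the profit. The main step is the construction of a potential function in Lemma~\ref{lem:potential}.

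Let $q$ and $\sigma^2$ be the mean and variance of $Q$, and put
\[
\eta=\eta(P,Q),\qquad\lambda_0=u'(q),\qquad\Delta=u(q)-\Theta_Q,\qquad\lambda(b)=u'(g(b)).
\]
On $[0,1]$, both $u'$ and $-u''$ lie between $c$ and $C$. The first lemma records the Euler equation, allowing for atoms of $Q$.

\begin{lemma}\label{lem:price}
We have $h'=\lambda$ on $[0,1]$, with one-sided derivatives at the endpoints. For each $b\in[0,1]$, with $r=r(b)$, there is a non-increasing function $f$ on $[0,1]$ such that
\[
f(x)=\lambda(r+x)\ \text{ if }r+x<1,\qquad f(1-r)\in[0,\lambda(1)],\qquad f(x)=0\ \text{ if }r+x>1,
\]
and such that $\pi=Qf$ satisfies $\pi\le\lambda(b)$, with equality if $r>0$.
\end{lemma}
\begin{proof}
Extend $u$ by $u(x)=\gamma x$ for $x<0$. Since $W$ is $\gamma$-Lipschitz, the maximum in~\eqref{eq:bellman} is unchanged if taken over all $r\ge0$. On $[0,1]$, the differentiable function $y\mapsto u(y-r(b))+W(r(b))-\Theta_Q$ therefore lies below the concave function $h$ and touches it at $b$. This gives $h'(b)=\lambda(b)$ in the interior, and at the endpoints by continuity of $\lambda$.

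The first-order condition is $W'_+(r)\le\lambda(b)$, together with $\lambda(b)\le W'_-(r)$ if $r>0$. Here $W'_\pm(r)=\int h'_\pm(r+x)Q(dx)$, and the two integrands differ only at $x=1-r$. If $r>0$, choose $f(1-r)$ so that $Qf=\lambda(b)$. If $r=0$, choose $f(1)=0$.
\end{proof}

Note that $f(x)$ is a supergradient of $h$ at $r+x$. Next we subtract a linear part from $h$. Define
\[
\hat h(y)=h(y)-\lambda_0y-\max_{y'\ge0}\{h(y')-\lambda_0y'\},\qquad
\hat W(r)=\int\hat h(r+x)Q(dx),
\]
and $\beta(g)=u(q)+\lambda_0(g-q)-u(g)\ge c(g-q)^2$. The maximum is attained in $[0,1]$, so concavity gives
\begin{equation}\label{eq:hsmall}
-|\lambda(b)-\lambda_0|\le\hat h(b)\le0,\qquad b\in[0,1].
\end{equation}
For $y\ge0$ and $b=\min\{y,1\}$, the Bellman equation becomes
\begin{equation}\label{eq:hhat}
\hat h(y)+\lambda_0(y-1)^+=\hat h(b)=\hat W(r(b))+\Delta-\beta(g(b)).
\end{equation}

\begin{lemma}\label{lem:delta}
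We have $0\le\Delta\le C$ and $\sigma^2\le C\sqrt\Delta$. Moreover, for every $b\in[0,1]$,
\begin{equation}\label{eq:cov}
\int(q-x)(f(x)-\pi)\,Q(dx)\ge\Delta .
\end{equation}
\end{lemma}
The bound on $\sigma^2$ is a form of the square-root tradeoff of Berry and Gallager~\cite{BerryGallager}.
\begin{proof}
Run the stationary policy with arrivals drawn from $Q$, and let $o_t=(r_{t-1}+E_t-1)^+$ be the overflow. By~\eqref{eq:hhat} and telescoping, the time average of $\E[\beta(g_t)+\lambda_0o_t]$ tends to $\Delta$. Hence $0\le\Delta\le C$, and the time average of $\E[|g_t-q|+o_t]$ is asymptotically at most $C\sqrt\Delta$. Squaring the identity $r_{t-1}+(E_t-q)=r_t+(g_t-q)+o_t$ gives
\[
\E r_{t-1}^2+\sigma^2\le\E r_t^2+C\,\E[|g_t-q|+o_t].
\]
Averaging over time yields $\sigma^2\le C\sqrt\Delta$.

For any $y\ge0$ we have $h(y)-h(r+x)\le f(x)(y-r-x)$. Integrating, the left side of~\eqref{eq:cov} is at least
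\[
h(y)-W(r)+\pi(r+q-y).
\]
If $r>0$, take $y=b$. With $g=g(b)$, the expression equals $u(g)+u'(g)(q-g)-\Theta_Q\ge\Delta$. If $r=0$, take $y=q$. The expression equals $h(q)-W(0)$, which is at least $\Delta$ by~\eqref{eq:bellman}.
\end{proof}

For each $b$, define
\[
m=\pi-\lambda_0,\qquad N=\int_0^\gamma\sqrt{Q(|f-\pi|>s)}\,ds,\qquad\omega=N^2+m^2+\Delta .
\]

\begin{lemma}\label{lem:potential}
There is a $C$-Lipschitz function $F$ on $[0,\gamma]$, with $F(0)=0$ and $|F(p)|\le C(|p-\lambda_0|+\sqrt\Delta)$, such that for every $b\in[0,1]$,
\[
Q(F\circ f)-F(\pi)+\beta(g(b))-\Delta\ge c\,\omega-C(\lambda(b)-\pi)^2 .
\]
\end{lemma}
\begin{proof}
Take
\[
F(p)=|p-\lambda_0|^{3/2}+A\sqrt{\Delta+(p-\lambda_0)^2}+A'(p-\lambda_0).
\]
The constant $A$ is chosen below and depends only on $\gamma$, and $A'$ is chosen so that $F(0)=0$. Since $\lambda_0\ge c$, we have $|A'|\le C$, and the stated bounds on $F$ hold. Write $Q(F\circ f)-F(\pi)=G_1+AG_2$, where $G_1,G_2\ge0$ are the gaps in Jensen's inequality for the two nonlinear terms. Each gap is the mean height of the function above its tangent at $\pi$.

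\emph{The first term controls $N$.} By homogeneity and compactness, the height of $|\cdot|^{3/2}$ at $m+z$ above its tangent at $m$ is at least $c|z|^{3/2}$ whenever $|z|\ge|m|$. Thus $G_1\ge c\,Q\big(|f-\pi|^{3/2}1\{|f-\pi|\ge|m|\}\big)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:N}
N\le|m|+\Big(\int_0^\gamma s^{-1/2}ds\Big)^{1/2}\Big(\int_{|m|}^\gamma s^{1/2}Q(|f-\pi|>s)\,ds\Big)^{1/2}\le|m|+C\sqrt{G_1}.
\end{equation}

\emph{The second term compensates for $-\Delta$.} Since $\beta(g(b))\ge c(\lambda(b)-\lambda_0)^2$, there is $c_1>0$ such that
\begin{equation}\label{eq:beta}
\beta(g(b))+C(\lambda(b)-\pi)^2\ge c_1m^2 .
\end{equation}
We claim that, for $A$ large enough,
\begin{equation}\label{eq:claim}
AG_2+c_1m^2-\Delta\ge c(m^2+\Delta).
\end{equation}
This is clear if $c_1m^2\ge2\Delta$. Otherwise $\Delta>0$ and $|m|\le C\sqrt\Delta$. The second derivative of $\sqrt{\Delta+x^2}$ is then at least $c/\sqrt\Delta$ within distance $\sqrt\Delta$ of $m$. It follows that $G_2\ge c\,Q\,H(f-\pi)$, where $H(z)=\min\{z^2/\sqrt\Delta,|z|\}$. For $|x-q|\le1$ and $0<\epsilon\le1$,
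\[
|x-q|\,|z|\le\epsilon\sqrt\Delta\,(x-q)^2+H(z)/\epsilon .
\]
Put $z=f(x)-\pi$ and integrate. Lemma~\ref{lem:delta} gives
\[
\Delta\le\epsilon\sqrt\Delta\,\sigma^2+CG_2/\epsilon\le C\epsilon\Delta+CG_2/\epsilon .
\]
A small constant $\epsilon$ yields $G_2\ge c\Delta$, which proves~\eqref{eq:claim}. The lemma follows from~\eqref{eq:N}--\eqref{eq:claim}.
\end{proof}

The same quantity $\omega$ bounds the effect of replacing $Q$ by $P$.

\begin{lemma}\label{lem:change}
For every $b$, each of the functions $\varphi=f$, $\varphi=F\circ f$ and $\varphi=\hat h(r+\cdot)$ satisfies
\[
|P\varphi-Q\varphi|\le C(\eta\sqrt\omega+\eta^2).
\]
\end{lemma}
\begin{proof}
First let $\varphi$ be monotone with $|\varphi|\le|f-\pi|$. For $s>0$, each of the sets $\{\varphi>s\}$ and $\{\varphi<-s\}$ is empty or is an interval $I$ containing $0$ or $1$. For such an interval, $|P(I)-Q(I)|\le2\eta\sqrt{Q(I)}+\eta^2$. Integrating over $s$ gives $|P\varphi-Q\varphi|\le4\eta N+2\gamma\eta^2$.

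This applies to $f-\pi$. If $\ell$ is the Lipschitz constant of $F$, then $F\circ f-F(\pi)+\ell(f-\pi)$ is monotone and bounded in absolute value by $2\ell|f-\pi|$. This covers $F\circ f$.

Finally, choose $x_0\in[0,1]$ with $f\ge\pi$ to its left and $f\le\pi$ to its right. Then
\[
\hat h(r+x)=\text{const}+mx+\int_{x_0}^x(f(s)-\pi)\,ds .
\]
The integral is the sum of two monotone functions, one supported on each side of $x_0$, and both are bounded in absolute value by $|f(x)-\pi|$. The means of $P$ and $Q$ differ by at most $2\eta$, so the term $mx$ contributes at most $2\eta|m|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
The arrivals now have law $P$. Write $\lambda_t,f_t,\pi_t,m_t,\omega_t,\beta_t$ for the quantities above at the battery level $b_t$ of $\g$. Put
\[
y_t=r_{t-1}+E_t,\quad\mu_t=f_{t-1}(E_t),\quad d_t=r'_t-r_t,\quad e_t=g'_t-g_t,\quad\delta_t=b'_t-b_t=d_t+e_t ,
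\]
and $a_t=u(g'_t)-u(g_t)$. Note that $|\delta_t|\le|d_{t-1}|\le1$. For $t\ge2$ we have the identity
\begin{equation}\label{eq:decomp}
a_t=\mu_td_{t-1}-\pi_td_t-S_t,\qquad
S_t=\underbrace{\mu_td_{t-1}-\lambda_t\delta_t}_{S^1_t}+\underbrace{(\lambda_t-\pi_t)d_t}_{S^2_t}+\underbrace{\lambda_te_t-a_t}_{S^3_t}.
\end{equation}

\emph{Step 1: the three parts of $S_t$ are costs.} Strong concavity gives $S^3_t\ge ce_t^2$. If $\lambda_t>\pi_t$ then $r_t=0$ and $d_t\ge0$, so $S^2_t=(\lambda_t-\pi_t)|d_t|\ge0$. We claim that
\begin{equation}\label{eq:S1}
S^1_t\ge0\qquad\text{and}\qquad F(\mu_t)d_{t-1}^2-F(\lambda_t)\delta_t^2\le CS^1_t .
\end{equation}
There are four cases.
\begin{itemize}
\item If $y_t<1$, then $\mu_t=\lambda_t$, $\delta_t\le d_{t-1}$ and $S^1_t=\lambda_t(d_{t-1}-\delta_t)$.
\item If $y_t>1$, then $\mu_t=0$, $\delta_t\le0$ and $S^1_t=\lambda_t|\delta_t|$.
\item If $y_t=1$ and $d_{t-1}\ge0$, then $\delta_t=0$ and $S^1_t=\mu_td_{t-1}$.
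\item If $y_t=1$ and $d_{t-1}<0$, then $\delta_t=d_{t-1}$ and $S^1_t=(\lambda_t-\mu_t)|d_{t-1}|$.
\end{itemize}
In each case, \eqref{eq:S1} follows from $\lambda_t\ge c$, $F(0)=0$ and the Lipschitz property of $F$.

\emph{Step 2: the potential.} Define, before and after the decision in slot $t$,
\[
\Phi^-_t=\big(F(\mu_t)+\hat h(y_t)\big)d_{t-1}^2,\qquad
\Phi_t=\big(F(\pi_t)+\hat W(r_t)\big)d_t^2 .
\]
Across the decision,
\begin{align}
\Phi^-_t
&\overset{\text{(i)}}{\le}\big(F(\lambda_t)+\hat h(b_t)\big)(d_t+e_t)^2+CS_t\nonumber\\
&\overset{\text{(ii)}}{\le}\big(F(\lambda_t)+\hat h(b_t)\big)d_t^2+C\big(|\lambda_t-\lambda_0|+\sqrt\Delta\big)|d_te_t|+CS_t\nonumber\\
&\overset{\text{(iii)}}{\le}\Phi_t+(\Delta-\beta_t)d_t^2+C\sqrt{\omega_t}\,|d_te_t|+CS_t .\label{eq:decision}
\end{align}
Here (i) uses~\eqref{eq:S1}, $\hat h(y_t)\le\hat h(b_t)\le0$ and $|\delta_t|\le|d_{t-1}|$. Step (ii) uses~\eqref{eq:hsmall}, the bound on $|F|$, and $e_t^2\le CS_t$. Step (iii) uses~\eqref{eq:hhat} and replaces $\lambda_t$ by $\pi_t$, at a cost of $CS^2_t$.

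Across the next arrival, Lemma~\ref{lem:change} gives
\begin{equation}\label{eq:arrival}
\E[\Phi^-_{t+1}\,|\,E^t]\ge\Phi_t+\big(Q(F\circ f_t)-F(\pi_t)\big)d_t^2-C\big(\eta\sqrt{\omega_t}\,|d_t|+\eta^2\big).
\end{equation}

\emph{Step 3: summation.} Let $\Omega=\sum_t\E[\omega_td_t^2]$ and $S=\sum_t\E S_t$, with sums over $2\le t\le n$. All per-slot quantities are bounded by $C$, so boundary terms contribute at most $C$. Combine~\eqref{eq:decision} and~\eqref{eq:arrival}, sum over $t$, and use Lemma~\ref{lem:potential} together with $(\lambda_t-\pi_t)^2d_t^2\le CS_t$. This gives
\[
c\,\Omega\le C\big(1+S+n\eta^2\big)+C\sum_t\E\big[\sqrt{\omega_t}\,|d_t|\,(|e_t|+\eta)\big].
\]
By the Cauchy--Schwarz inequality, the last sum is at most $C\sqrt{\Omega(S+n\eta^2)}$. Therefore
\begin{equation}\label{eq:key}
\Omega\le C\big(1+S+n\eta^2\big).
\end{equation}
On the other hand, $\E[\mu_{t+1}-\pi_t\,|\,E^t]=Pf_t-Qf_t$. Summing~\eqref{eq:decomp} and applying Lemma~\ref{lem:change},
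\[
\E\sum_{t=1}^na_t\le C+C\sqrt{n\eta^2\,\Omega}+Cn\eta^2-S .
\]
By~\eqref{eq:key} and the AM--GM inequality, the square-root term is at most $S+C(1+n\eta^2)$. This proves the proposition.
\end{proof}

\section{Conclusion}

We showed that an energy harvesting node with a finite battery needs no statistical knowledge to achieve the optimal online throughput, for any stationary ergodic arrivals and fading. The total cost of learning is essentially logarithmic in time for i.i.d. arrivals. Over the class of finite-state Markov sources, its exponent is $1/3$. The difference comes from the sensitivity to a wrong model: the loss is at most linear in the relative entropy for i.i.d. laws, and follows a $2/3$ power in general.

Some questions remain. We do not know whether the factor $\log\log n$ in Theorem~\ref{thm:iid} is necessary, or what the exact exponent in Theorem~\ref{thm:markov} is for a fixed number of states. The long-term gap is zero for all parameter values, but our regret constants depend on the SNR of a full battery, and we have not optimized this dependence. Finally, the enumeration of rules in the Universal Policy was chosen for generality and may converge slowly. Proposition~\ref{prop:mixture} applies to any list of policies, so a practical design can include those of~\cite{SO,YangChen,Wu} and do asymptotically as well as the best of them.

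\appendices

\section{Estimating the Arrival Law: Proof of Proposition~\ref{prop:sample}}\label{app:sample}

Generate the samples by applying the quantile function of $P$ to $t$ independent uniform variables, and let $N(s)$ count the uniform variables in $[0,s]$. The supremum in $\eta$ over intervals containing $0$ is at most $t^{-1/2}\sup_s|\sqrt{N(s)}-\sqrt{ts}|$. Intervals containing $1$ are treated symmetrically.

Fix $x\ge1$, and let $s_j=2^{-j}$ for $0\le j\le\lceil\log_2t\rceil$. By Bernstein's inequality, $|N(s_j)-ts_j|\le C(\sqrt{xts_j}+x)$ except with probability $2e^{-x}$. Conditionally on $N(s_j)$, the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} gives
\[
\sup_{s\le s_j}|N(s)-N(s_j)s/s_j|\le\sqrt{xN(s_j)}
\]
except with probability $2e^{-2x}$. Every $s\in[0,1]$ satisfies $s\le s_j\le2s+1/t$ for some $j$. Outside the exceptional events, we therefore have $|N(s)-ts|\le C(\sqrt{xts}+x)$ for all $s$. Separating the cases $ts\ge x$ and $ts<x$ gives $|\sqrt{N(s)}-\sqrt{ts}|\le C\sqrt x$. Hence
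\[
\Pr\{t\,\eta(P,\hat P_t)^2>Cx\}\le8(\log_2t+2)e^{-x},
\]
and integrating this tail bound proves the first claim.

If $P$ has masses $p_1,\ldots,p_k$, then $\eta^2\le\sum_i(\sqrt{\hat p_i}-\sqrt{p_i})^2\le\sum_i(\hat p_i-p_i)^2/p_i$. The last sum has mean $(k-1)/t$.\qed

\section{Lower Bound for Bernoulli Energy Arrivals: Proof of the Converse in Theorem~\ref{thm:iid}}\label{app:iidlower}

Let $E_t\in\{0,1\}$ with $\Pr\{E_t=1\}=p$, where $\frac{\gamma}{2+\gamma}<p<\frac{\gamma}{1+\gamma}$. Apply Proposition~\ref{prop:bellman} and Lemma~\ref{lem:price} with $Q=P$. Then $W'(r)=(1-p)u'(g(r))$ for $r<1$. Thus $r(b)=0$ exactly when $u'(b)\ge(1-p)\gamma$, that is, when $b\le\frac{p}{(1-p)\gamma}$. This threshold exceeds $1/2$. The number
\[
g_p=\frac{\gamma+p}{\gamma(2-p)}\in(1/2,1)
\]
satisfies $u'(g_p)=(1-p)u'(1-g_p)=W'(1-g_p)$. Hence $g(1)=g_p$, in agreement with~\cite[Theorem~1]{SO}.

By strong concavity, any policy satisfies
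\[
u(g_t)+W(r_t)\le\Theta_P+h(b_t)-c\,(g_t-g(b_t))^2,
\]
and the stationary policy attains equality. Also $\E W(r_t)=\E h(b_{t+1})$, and $b_t=1$ whenever $E_t=1$. Summing over $t$ gives
\[
\R_n(\g,P)\ge c\,p\sum_{t=1}^n\E\big(g_t(E^{t-1},1)-g_p\big)^2-C .
\]
Now $g_t(E^{t-1},1)$ is an estimator of $g_p$ from $t-1$ Bernoulli samples. Give $p$ a fixed smooth prior, compactly supported in the interval above, with finite Fisher information $I_0$. The van Trees inequality~\cite{GillLevit} bounds the averaged squared error from below by
\[
\frac{(\E[dg_p/dp])^2}{(t-1)\E\big[\frac1{p(1-p)}\big]+I_0}\ge\frac ct .
\]
The regret averaged over the prior is therefore at least $c\ln n-C$.\qed

\section{Lower Bound for Markov Energy Arrivals: Proof of Theorem~\ref{thm:markov}(ii)}\label{app:markovlower}

In this appendix, constants may also depend on $k$. Let $p=u'(1/2)\in(0,\gamma)$. For large constants $A$ and $a$, chosen below in that order, put
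\[
\tau=\lceil a\,n^{k/(3k+1)}\rceil,\qquad m=\tau^{(k+1)/k},\qquad\delta=A/\tau,\qquad\nu=n/m .
\]
For large $n$, the constants $c,C$ below do not depend on $A$ or $a$.

\emph{The chains.} A \emph{phase} is a passage through $k$ states in order, each of which is left with probability $1/m$ per slot. A phase lasts fewer than $\tau$ slots with probability at most $(\tau/m)^k=1/\tau$. The chain repeats the following cycle:
\begin{enumerate}
\item one recharge slot with $E_t=1$;
\item a \emph{steady} phase with $E_t=1/2$;
\item either a \emph{dry} phase with $E_t=0$, or a \emph{wet} phase with $E_t=1$.
\end{enumerate}
There are $3k+1$ states, and the node observes the state. Let $I_j$ indicate that cycle $j$ has a dry phase. Under $P_\pm$, the $I_j$ are i.i.d. with mean $(p\pm\delta)/\gamma$. The holding times are independent of the $I_j$ and have the same law under both chains.

Let $J$ be the number of cycles completed in $n$ slots. A cycle has mean length $2km+1$, so Wald's identity gives $\E J\ge c\nu$ for large $n$. Also, $J$ is dominated by a binomial variable with parameters $n$ and $1/m$. Thus $\E J\le\nu$ and $\E J^{3/2}\le C\nu^{3/2}$.

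\emph{An arbitrary policy.} From the rate in each slot, subtract a baseline that does not depend on the policy: $u(1/2)$ in recharge and steady slots, $0$ in dry slots, and $u(1)$ in wet slots. Call the remainder the \emph{excess}. Let $R_j\in[0,1]$ be the reserve at the end of the steady phase of cycle $j$.

If that phase has $\ell$ slots, at most $1+\ell/2-R_j$ is spent in it and in the recharge slot. Since $u(g)\le u(1/2)+p(g-1/2)$, these slots have total excess at most $p(1/2-R_j)$. A dry phase has excess at most $\gamma R_j$, and a wet phase at most $0$. The excess of cycle $j$ is therefore at most
\begin{equation}\label{eq:excess}
p/2+(\gamma I_j-p)R_j .
\end{equation}
In the same way, the unfinished last cycle has excess at most $C$. Given all holding times, $J$ is fixed, $R_j$ is a function of $I^{j-1}$, and $\gamma I_j-p$ has conditional mean $\pm\delta$.

\emph{Informed policies.} Both informed policies spend $1/2$ in the recharge slot and $1$ in wet slots. Under $P_+$, the node spends $1/2$ in steady slots, and $1/(2\tau)$ in each of the first $\tau$ dry slots. Under $P_-$, it spends $1/2+1/(2\tau)$ in each of the first $\tau$ steady slots, $1/2$ in the remaining steady slots, and nothing in dry slots.

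Their excess is non-negative in every slot. If both phases of a cycle last at least $\tau$ slots, a second-order Taylor bound shows that the excess of the cycle is within $C/\tau$ of~\eqref{eq:excess}, evaluated at $R_j=1/2$ for the first policy and at $R_j=0$ for the second. By Wald's identity, the expected number of completed cycles with a shorter phase is at most $2\E(J+1)/\tau$. Hence every policy satisfies
\[
\R_n(\g,P_+)\ge\delta\,\E_+\sum_{j\le J}\big(\tfrac12-R_j\big)-\frac{C\nu}\tau-C,\qquad
\R_n(\g,P_-)\ge\delta\,\E_-\sum_{j\le J}R_j-\frac{C\nu}\tau-C .
\]

\emph{The two chains are hard to distinguish.} Given the holding times, the two laws of $I^J$ have relative entropy at most $C\delta^2J$. By Pinsker's inequality, the two conditional means of $\sum_{j\le J}R_j$ differ by at most $C\delta J^{3/2}$. Adding the last two bounds gives
\[
\R_n(\g,P_+)+\R_n(\g,P_-)\ge\delta\nu\Big(c-C\delta\sqrt\nu-\frac CA\Big)-C .
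\]
Similarly, $D(P_+\|P_-)\le C\delta^2\E(J+1)\le C\delta^2\nu$.

We have $\delta^2\nu\le A^2a^{-(3k+1)/k}$. Choose $A$ and then $a$ large enough that the bracket is at least $c/2$ and $D(P_+\|P_-)\le1$. Since $\delta\nu$ is of order $n^{k/(3k+1)}$, the claim follows.\qed

\end{document}
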